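\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\emb}{emb}
\newcommand{\CB}{\mathcal B}
\newcommand{\CX}{\mathcal X}

\begin{document}
\title{Reconstructing Polyhedral Graphs\\ from Smaller Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for an absolute constant $c>0$, every sufficiently large
$3$-connected planar graph with $m$ edges is determined among all graphs
by its homomorphism counts from graphs with at most $(1-c)m$ edges. Hence
it is $\ell$-edge-reconstructible for all $\ell\le cm$. It is also
determined by the set of its edge-deleted subgraphs, without
multiplicities. Both results extend to $3$-connected graphs of large face
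width on any fixed surface.
\end{abstract}

\section{Introduction}

A graph can be identified by counting the patterns that occur in it.
Lov\'asz~\cite{lov67} showed that the numbers $\hom(F,G)$ of homomorphisms
from all graphs $F$ determine a graph $G$ up to isomorphism. If $G$ has
$m\ge1$ edges, patterns with at most $m$ edges suffice. Whether $m-1$
edges suffice for all $m\ge4$ is Harary's \emph{edge reconstruction
conjecture}~\cite{har64} (see~\cite{bon91} for a survey). It is usually
phrased in terms of decks. The \emph{$\ell$-deck} of $G$ is the multiset of
isomorphism types of the graphs obtained from $G$ by deleting $\ell$ edges,
and $G$ is \emph{$\ell$-edge-reconstructible} if every graph with the same
$\ell$-deck is isomorphic to $G$. The conjecture concerns $\ell=1$, and it
has two classical strengthenings. The first, an edge version of a question
of Kelly~\cite{kel57}, asks whether for every $\ell$ all graphs with
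sufficiently many edges are $\ell$-edge-reconstructible. The second, the
\emph{set edge reconstruction conjecture}, says that the multiplicities in
the $1$-deck are not needed.

For graphs with many edges, counting arguments are available.
Lov\'asz~\cite{lov72} and M\"uller~\cite{mul77} used inclusion--exclusion to
prove edge reconstructibility, and Godsil, Krasikov, and
Roditty~\cite{gkr87} showed that a graph of order $n$ is
$\ell$-edge-reconstructible if $2^{m-\ell}>n!$. The method was developed
further in~\cite{nas78,ackr89,pyb90}, but its numerical conditions do not
cover planar graphs, which have small average degree and may have large
maximum degree. Planar graphs have instead been treated by finding local
configurations in which a deleted edge can be put back in only one way.
Lauri~\cite{lau79} proved the edge reconstruction conjecture for planar
graphs of minimum degree five, and Fiorini and Lauri~\cite{fiolau82} for
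$4$-connected planar graphs. Minimum degree at least three is the subject
of a series of papers by Fan (see~\cite{fan94}). On other surfaces, there
are results under assumptions on the degrees or the faces
(see~\cite{zha98}). This work concerns the $1$-deck with multiplicities.

We settle both strengthenings for all sufficiently large $3$-connected
planar graphs, that is, graphs of convex polyhedra. Moreover, $\ell$ may be
a constant fraction of the number of edges. The \emph{face width} of a
drawing in a surface is the least number of times that a non-contractible
closed curve meets the drawing. It is infinite on the sphere, so for planar
graphs the condition on it in our theorem is void.

\begin{theorem}\label{theo:main}
There is a $c>0$ such that for every surface $\Sigma$ there are $w,m_0$
with the following property. Let $G$ be a $3$-connected graph with
$m\ge m_0$ edges that has a drawing in $\Sigma$ of face width at least $w$,
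and let $1\le\ell\le cm$. Then for every graph $H$ the following are
equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ and $H$ are isomorphic.
\item $\hom(F,G)=\hom(F,H)$ for all graphs $F$ with at most $m-\ell$ edges.
\item $G$ and $H$ have the same $\ell$-deck.
\item The $1$-decks of $G$ and $H$ are equal as sets.
\end{enumerate}
\end{theorem}

We claim no novelty for (ii) and (iii) when $G$ is planar and $\ell=1$. To
our knowledge, the result is new for planar graphs for every $\ell\ge2$ and
for (iv), and on other surfaces it is new already for $\ell=1$. It does not
settle the conjectures for all planar graphs, because the proof needs
$3$-connectivity.

The linear range for $\ell$ has a counterpart for vertex deletion:
Groenland, Johnston, Scott, and Tan~\cite{gjst21} proved that trees can be
reconstructed after deleting a constant fraction of their vertices, whereas
N\'ydl~\cite{nyd92} had shown that this fails for general graphs. It is
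also known that planar graphs are determined by homomorphism counts from
graphs of tree width at most three~\cite{dvo10,kps19}. That result
restricts the shape of the patterns, but allows them to be much larger
than $G$.

The heart of our proof is an extension of Weinberg's
observation~\cite{wei66} that a polyhedral graph has at most $4m$
automorphisms. Given two such graphs $G,H$, we delete a constant fraction
of the edges from one of them so that the remaining graph $K$ still has at
most $4m$ embeddings into each. Inclusion--exclusion then finishes the
argument. It is not enough to choose $K$ with a unique drawing, because an
embedding of $K$ may leave out edges of the target in unexpected places.
We therefore explore $G$ and $H$ face by face, from all starting points and
with the same random choices, and select the exploration whose sequence of
face lengths is lexicographically least. An unexpected edge would cut off a
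shorter face and contradict this choice. The randomness ensures that every
exploration reaches all vertices while missing many edges.

Section~\ref{sec:remove} provides the edges that may be deleted, and
Section~\ref{sec:explore} contains the exploration and the proof of the
theorem. We then discuss the limits of the result.

\section{Preliminaries}

\subsection{Homomorphisms and Decks}

Graphs are finite and simple, and deleting edges does not delete vertices.
An \emph{embedding} of $F$ into $G$ is an injective homomorphism, and
$\emb(F,G)$ is the number of embeddings. We use two standard facts.

\begin{lemma}[Lov\'asz~\cite{lov67}, Kelly~\cite{kel57}]\label{lem:count}~
\begin{enumerate}[label=(\arabic*)]
\item Let $G_1,\dots,G_s$ be graphs and $a_1,\dots,a_s\in\mathbb R$. Then
$\sum_i a_i\hom(F,G_i)=0$ for all $F$ with at most $r$ edges if and only if
$\sum_i a_i\emb(F,G_i)=0$ for all such $F$.
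\item If $G$ has $m\ge\ell$ edges and $H$ has the same $\ell$-deck, then
$\emb(F,G)=\emb(F,H)$ for all $F$ with at most $m-\ell$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\hom(F,G)=\sum_\pi\emb(F/\pi,G)$, where $\pi$ ranges over the
partitions of $V(F)$ into independent sets. The quotients $F/\pi$ have at
most as many edges as $F$, and all except $F$ itself have fewer vertices.
This triangular system proves (1). For (2), the sum of $\emb(F,\cdot)$ over
the $\ell$-deck of $G$ is $\binom{m-|E(F)|}{\ell}\emb(F,G)$.
\end{proof}

A \emph{$3$-separator} of a $3$-connected graph $\Gamma$ is a set $S$ of
three vertices such that $\Gamma-S$ is disconnected. Every vertex of $S$
has a neighbour in every component of $\Gamma-S$. An edge is
\emph{contractible} if no $3$-separator contains both its ends. If $\Gamma$
has at least five vertices, contracting such an edge preserves
$3$-connectivity. After a contraction we always merge parallel edges.

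\subsection{Maps}

We fix a closed connected surface $\Sigma$ of Euler genus $g$. From now on,
``large'' means larger than a bound depending only on $\Sigma$. Drawings
have no crossings. By Euler's formula, a graph of order $N$ that can be
drawn in $\Sigma$ has
\begin{equation}\label{eq:euler}
\text{at most $3(N+g)$ edges, and at most $2(N+g)$ edges if it is bipartite.}
\end{equation}

A \emph{map} is a connected graph drawn in $\Sigma$ so that all faces are
open discs. It is \emph{polyhedral} if the graph is $3$-connected and the
face width is at least $3$. The next three lemmas are known.

\begin{lemma}[see {\cite[Section~5.5]{mohtho01}}]\label{lem:poly}
A map is polyhedral if and only if all faces are bounded by cycles and any
two of these cycles are disjoint or intersect in a single vertex or a
single edge. The dual graph of a polyhedral map is simple and
$3$-connected.
\end{lemma}

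\begin{lemma}[Whitney~\cite{whi32}, Robertson and Vitray~\cite{robvit90},
Seymour and Thomas~\cite{seytho96}]\label{lem:unique}
There is a $w_0=w_0(\Sigma)\ge3$ with the following property. Let $K$ be a
map of face width at least $w_0$ whose graph is a subdivision of a
$3$-connected graph. Then every drawing of this graph in $\Sigma$ is
obtained from $K$ by a homeomorphism of $\Sigma$ that takes each vertex and
each edge to its counterpart.
\end{lemma}

We call the maps $K$ in this lemma \emph{rigid}. We call a map \emph{wide}
if it is polyhedral and has face width at least $2w_0$.

\begin{lemma}[Robertson and Seymour~\cite{robsey90}]\label{lem:obstr}
There is a finite list of graphs such that a graph can be drawn in $\Sigma$
if and only if it contains no subdivision of a graph on the list.
\end{lemma}

We also need a version of Lemma~\ref{lem:poly} for subdivisions.

\begin{lemma}\label{lem:subdiv}
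Let $K$ be a map with at least four faces, all bounded by cycles, such that
the intersection of any two of these cycles is empty or connected. Then $K$
is a subdivision of a $3$-connected graph.
\end{lemma}

\begin{proof}
Suppress the vertices of degree $2$. This gives a multigraph of minimum
degree at least $3$. Two of its faces cannot share two edge ends at the
same vertex, since that vertex would have degree $2$. So there are no
loops, and two faces intersect in at most a vertex or an edge.

By Lemma~\ref{lem:poly}, it remains to exclude parallel edges. If $u,v$ are
joined by two edges, then at least three faces are incident with both $u$
and $v$. Any two of them share an edge from $u$ to $v$, and each has at
most two such edges. Hence there are exactly three of them, each is bounded
by two edges, and they share edges only with each other. Then $K$ has only
three faces, a contradiction.
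\end{proof}

\section{Removable Edges}\label{sec:remove}

In this section we find linearly many edges of a wide map, each in a
neighbourhood of bounded size, whose deletion leaves a rigid map. Deleting
an edge means contracting it in the dual, so we begin with contractible
edges. The following proof uses standard arguments about separators. The
analysis of degree $3$ in Claim~1 is due to Ando, Enomoto, and
Saito~\cite{aes87}. For related results on vertex sets that meet all
contractible edges, and on contractible edges with ends of small degree,
see~\cite{hemyu92,dvoskr06}.

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be a $3$-connected graph of order at least $6$ that can be
drawn in $\Sigma$. If $Z\subseteq V(\Gamma)$ contains an end of every
contractible edge, then $|V(\Gamma)|\le66(|Z|+g)$.
\end{lemma}

\begin{proof}
Let $z:=|Z|+g$. Call a vertex $x\notin Z$ \emph{anchored} if it has three
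neighbours in $Z$, or if it has two neighbours in $Z$ that lie in different
components of $\Gamma-S$ for some $3$-separator $S$.

If $t$ vertices outside $Z$ have three neighbours in $Z$, then
$3t\le2(t+z)$ by \eqref{eq:euler}, so $t\le2z$. For every other anchored
vertex, choose one separated pair of neighbours in $Z$. Such a pair has at
most three common neighbours, so it is chosen at most three times. The
chosen pairs form a graph on $Z$ that is a minor of $\Gamma$, so there are
at most $3z$ of them. Altogether, at most $11z$ vertices are anchored.

\medskip\noindent\textit{Claim 1.} At most $18z$ vertices have degree $3$.

\smallskip\noindent\textit{Proof.}
Let $x\notin Z$ be a vertex of degree $3$ that is not anchored, with
neighbours $a,b,d$. We may assume that $a\notin Z$. Then there is a
$3$-separator $S=\{x,a,s\}$, and $\Gamma-S$ has exactly two components,
$B\ni b$ and $C\ni d$. As $x$ is not anchored, we may assume that
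$b\notin Z$. So there is also a $3$-separator $T=\{x,b,t\}$, with
components $A\ni a$ and $C'\ni d$.

We have $t\in C$, since otherwise the connected set $C\cup\{a\}$ would
avoid $T$. Similarly, $s\in C'$. Thus $B\setminus\{b\}$ is the union of
$B\cap A$ and $B\cap C'$. These two sets contain no neighbour of $x$, so
their neighbourhoods lie in $\{a,b\}$ and $\{s,b\}$, respectively. By
$3$-connectivity, both are empty. Hence $B=\{b\}$, and by symmetry
$A=\{a\}$. This shows that $x,a,b$ form a triangle of vertices of degree
$3$ outside $Z$.

The edge $xd$ is contractible, because a $3$-separator containing $x$ and
$d$ would have to separate the adjacent vertices $a$ and $b$. The same
holds for the other two edges leaving the triangle. So these three edges
end in $Z$, and their ends are distinct because $\Gamma$ is $3$-connected
and has at least six vertices. The triangles obtained in this way are
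components of $\Gamma-Z$. Contracting them and using \eqref{eq:euler} as
before, we see that there are at most $2z$ of them. Thus at most
$z+11z+6z$ vertices have degree $3$.\hfill$\lrcorner$

\medskip\noindent\textit{Claim 2.} Every $x\notin Z$ with no neighbour of
degree $3$ is anchored.

\smallskip\noindent\textit{Proof.}
We may assume that $x$ has a neighbour outside $Z$, so that $x$ lies in a
$3$-separator $S_0$. It suffices to show that each component $A_0$ of
$\Gamma-S_0$ is joined to $x$ by a contractible edge. Choose a
$3$-separator $S=\{x,s,t\}$ and a component $A\subseteq A_0$ of $\Gamma-S$
with $|A|$ minimum. Let $y\in A$ be a neighbour of $x$. As $y$ has degree
at least $4$, we have $|A|\ge2$.

Suppose that $T=\{x,y,u\}$ is a $3$-separator. By minimality, no component
of $\Gamma-T$ is contained in $A$. Each component contains a neighbour of
$y$, which lies in $A\cup\{s,t\}$, and so each component contains $s$ or
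$t$. Hence there are exactly two components, one containing $s$ and one
containing $t$. One of them, say $C\ni s$, meets $A$, unless $A=\{y,u\}$.
The latter is impossible, since then $s$ and $t$ would be connected in
$\Gamma-T$ through another component of $\Gamma-S$. For the same reason
$u\notin A$. Now the neighbourhood of $C\cap A$ lies in $\{x,y,s\}$. This
set is therefore a $3$-separator with a component inside
$A\setminus\{y\}$, contradicting minimality. So $xy$ is
contractible.\hfill$\lrcorner$

\medskip
Every vertex is in $Z$, is anchored, or has a neighbour of degree $3$.
Hence $|V(\Gamma)|\le z+11z+3\cdot18z=66z$.
\end{proof}

We fix the absolute constants
\[
D:=1600,\qquad \Delta:=24D^2,\qquad \alpha:=\frac1{8D^3\Delta^2}.
\]
Let $G$ be a polyhedral map. A \emph{hub} is a vertex of degree greater
than $\Delta$. The two faces at an edge $e$ intersect only in $e$, so
deleting $e$ merges them into a face bounded by a cycle. We call this cycle
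the \emph{rim} of $e$. Let $N(e)$ be the set of all edges of $G$ that are
incident with a vertex of the rim that is not a hub. If the rim contains at
most one hub, then all its edges belong to $N(e)$.

\begin{lemma}\label{lem:remove}
Let $m$ be large. Every wide map $G$ with $m$ edges has a set $M$ of at
least $\alpha m$ edges with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item No face is incident with two edges of $M$, and $G-A$ is rigid for all
$A\subseteq M$.
\item For all $e\in M$, the rim of $e$ contains at most one hub, and
$|N(e)|\le2D\Delta$.
\item The sets $N(e)$ for $e\in M$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the dual graph, whose edges we identify with those of $G$.
By \eqref{eq:euler}, it has $f\ge m/3-g$ vertices. Let $M_0$ be
inclusionwise maximal among the induced matchings of $\Gamma$ such that all
matched vertices have degree at most $D$ and $\Gamma/M_0$ is $3$-connected.

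In $\Gamma/M_0$, let $Z$ consist of the contracted vertices, their
neighbours, and the vertices of degree greater than $D$ in $\Gamma$. A
contractible edge of $\Gamma/M_0$ with no end in $Z$ could be added to
$M_0$. So Lemma~\ref{lem:cover} gives
\[
\frac m6-\frac g2\le\frac f2\le|V(\Gamma/M_0)|
\le66\Big(2D|M_0|+\frac{2m}D+g\Big).
\]
For large $m$, this implies $|M_0|\ge m/D^2$.

Let $A\subseteq M_0$. All faces of $G-A$ are bounded by cycles, and there
are at least $f/2\ge4$ of them. An arc through a face of $G-A$ can be
deformed within that face so that it crosses $A$ at most once. Therefore
$G-A$ has face width at least $w_0\ge3$.

\medskip\noindent\textit{Claim.} For distinct faces $P,Q$ of $G-M_0$, the
intersection of their boundaries is empty or connected.

\smallskip\noindent\textit{Proof.}
Suppose that the vertices $x,y$ lie in different components of the
intersection. Take a simple closed curve through $x,P,y,Q$ that meets
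$G-M_0$ only in $x$ and $y$. It is contractible, so it separates $\Sigma$.
The boundary of $P$ consists of two paths from $x$ to $y$, one on each side
of the curve. Each has an edge that is not incident with $Q$. Hence each
side contains a face other than $P$ and $Q$. Then $\{P,Q\}$ separates
$\Gamma/M_0$, a contradiction.\hfill$\lrcorner$

\medskip
Since $M_0$ is an induced matching, the rims of two of its edges have no
common edge. By the claim, they have at most one common vertex. Now
consider two faces of $G-A$. They are both faces of $G$, or both faces of
$G-M_0$, or their vertex sets lie on the rims of two different edges of
$M_0$. In all cases their boundaries have an empty or connected
intersection. By Lemma~\ref{lem:subdiv}, $G-A$ is rigid. Thus every subset
of $M_0$ satisfies (1).

For each $e\in M_0$ whose rim contains at least two hubs, join two of them
by an arc through the merged face. This is a drawing of a simple graph on
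the at most $2m/\Delta$ hubs. So there are at most
$3(2m/\Delta+g)\le m/(2D^2)$ such edges $e$, and we discard them.

Each remaining rim has fewer than $2D$ vertices, so $|N(e)|\le2D\Delta$. A
vertex that is not a hub lies on at most $\Delta$ rims, so an edge of $G$
belongs to at most $2\Delta$ of the sets $N(e)$. Thus each of these sets
meets at most $4D\Delta^2$ of them, including itself. A greedy choice among
the at least $m/(2D^2)$ remaining edges yields $M$.
\end{proof}

As a first application, we show that the unknown graph $H$ in our theorem
is again a wide map.

\begin{lemma}\label{lem:recog}
Let $m$ be large and $1\le\ell\le\alpha m$. Let $G$ be a polyhedral map of
face width at least $4w_0$ with $n$ vertices and $m$ edges. Let $H$ be a
graph with $n$ vertices and minimum degree at least $3$. Suppose that the
same graphs with at most $m-\ell$ edges embed into $G$ and into $H$. Then
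$H$ can be drawn in $\Sigma$ as a wide map.
\end{lemma}

\begin{proof}
If $H$ cannot be drawn in $\Sigma$, then by Lemma~\ref{lem:obstr} this is
witnessed by a subgraph with at most $n+b$ edges, where $b$ depends only on
$\Sigma$. Since $n\le2m/3$, we have $n+b\le m-\ell$. So this subgraph
embeds into $G$, which is impossible. Fix a drawing of $H$.

Let $K:=G-M$ with $M$ from Lemma~\ref{lem:remove}. As $|M|\ge\ell$, we may
regard $K$ as a spanning subgraph of $H$. By Lemma~\ref{lem:unique}, its
drawings inside $G$ and $H$ differ by a homeomorphism. As in the previous
proof, the face width of $K$ is at least half that of $G$. Hence $H$ is a
map of face width at least $2w_0$.

It remains to show that $H$ is $3$-connected. By (1), every vertex of $G$
keeps at least half of its edges in $K$. So a vertex of degree $2$ in $K$
is an end of some $e\in M$ and is not a hub, and all its edges lie in
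$N(e)$. By (3), no two such vertices are adjacent in $K$. Thus $K$ arises
from a $3$-connected graph by subdividing some edges once. If $|S|\le2$,
then $K-S$ is connected unless $S$ consists of the two neighbours of a
subdividing vertex $v$. In that case $K-S-v$ is connected, and $v$ has a
third neighbour in $H$. So $H-S$ is connected.
\end{proof}

\section{Exploring a Map}\label{sec:explore}

Let $X$ be a polyhedral map with $m$ edges. A \emph{flag} of $X$ is a triple
$(v,e,f)$ consisting of an edge $e$, an end $v$ of $e$, and a face $f$ at
$e$. There are $4m$ flags. Given a flag $\rho$ and a string
$\xi\in\{0,1\}^m$, we define the \emph{exploration} of $(X,\rho)$ with
$\xi$.

To \emph{visit} a flag $(v,e,f)$ is to walk once around $f$, starting from
$v$ along $e$. The vertices and edges on this walk are then
\emph{discovered}. We number the vertices, and separately the edges, in the
order of their first discovery. The $j$th edge is \emph{early} if $\xi_j=0$
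and \emph{late} if $\xi_j=1$.

At any time, the \emph{regions} are the components of the complement in
$\Sigma$ of the discovered subgraph. A region is \emph{live} if it contains
a vertex of $X$. A discovered edge is \emph{active} if one of its two faces
lies in a live region. This face is unique and has not been visited,
because a visited face is a region that is not live.

The exploration first visits $\rho$. Then it repeats the following step as
long as some vertex is undiscovered.
\begin{quote}
Let $r$ be the active early edge with the least number or, if there is
none, the active edge with the least number. Visit the flag consisting of
$r$, its end with the smaller number, and its face in a live region.
\end{quote}
An active edge exists, since a path in the dual from a face in a live
region to a visited face must leave that region. Each step visits a new
face, so the exploration terminates. Its \emph{trace} is the sequence of
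the lengths of the visited faces.

Let $p:=2^{-2D\Delta}$ and $\beta:=p\alpha/4$.

\begin{lemma}\label{lem:miss}
Let $m$ be large. Let $X$ be a wide map with $m$ edges, $M$ a set as in
Lemma~\ref{lem:remove}, and $\rho$ a flag. For uniformly random $\xi$, with
probability at least $1-\exp(-p^2\alpha m/2)$, the exploration of
$(X,\rho)$ leaves at least $\beta m$ edges of $M$ undiscovered.
\end{lemma}

\begin{proof}
Each newly discovered edge receives a bit of $\xi$ that has not been used
before. So the exploration has the same distribution if we declare all
edges of $X$ early or late in advance, independently and uniformly.

Call $e\in M$ \emph{lucky} if all edges of its rim are late and all other
edges in $N(e)$ are early. By Lemma~\ref{lem:remove}, these events are
independent and have probability at least $p$. By Hoeffding's inequality,
at least $p\alpha m/2=2\beta m$ edges are lucky with the stated
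probability. At most one of them is incident with the face of $\rho$. We
show that no other lucky edge $e$ is ever discovered.

Suppose otherwise, and consider the situation just before the step that
discovers $e$. Let $P$ be the open disc formed by the two faces at $e$ and
the interior of $e$. It lies in a single region $R$. The step visits one of
these two faces, so $R$ is live and the chosen edge $r$ belongs to the rim
of $e$. Since $r$ is late, no early edge is active.

Some edge of the rim is undiscovered, because otherwise $R=P$ would not be
live. Hence there are at least two vertices at which a discovered and an
undiscovered edge of the rim meet. One of them, say $v$, is not a hub. Let
$r'$ be the undiscovered and $r''$ the discovered edge of the rim at $v$.
The cyclic order of the edges at $v$ is
\[
r',\,t_1,\dots,t_j,\,r'',
\]
followed by $e$ if $v$ is an end of $e$. The discovered subgraph is a union
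of cycles, so one of the $t_i$ is discovered. Choose the least such $i$.
The face preceding $t_i$ at $v$ is reached from $P$ by crossing the
undiscovered edges $r',t_1,\dots,t_{i-1}$, so it lies in $R$. Thus $t_i$ is
active. But $t_i$ belongs to $N(e)$ and not to the rim, so it is early.
This is a contradiction.
\end{proof}

\begin{theorem}\label{theo:few}
Let $m$ be large, and let $\CX$ be a nonempty family of at most
$2^{\beta^2m}$ wide maps, each with $n$ vertices and $m$ edges. Then there
are an $X\in\CX$ and a set $A$ of at least $\beta m$ edges of $X$ such that
\[
\emb(X-A,Y)\le4m\qquad\text{for all }Y\in\CX.
\]
\end{theorem}

\begin{proof}
For each $Y\in\CX$, fix a set $M_Y$ as in Lemma~\ref{lem:remove}. For large
$m$ we have
\[
4m\cdot2^{\beta^2m}\cdot\exp(-p^2\alpha m/2)<1.
\]
So by Lemma~\ref{lem:miss} there is a single string $\xi$ such that, for
every $Y\in\CX$ and every flag of $Y$, the exploration leaves at least
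$\beta m$ edges of $M_Y$ undiscovered. We use this $\xi$ for all
explorations.

Choose $X\in\CX$ and a flag $\rho$ of $X$ whose trace is lexicographically
least. Let $A$ be the set of edges of $M_X$ that this exploration leaves
undiscovered, and let $K:=X-A$. Then $K$ is rigid, and all visited faces
are faces of $K$.

Let $\varphi$ be an embedding of $K$ into some $Y\in\CX$. By
Lemma~\ref{lem:unique}, it extends to a homeomorphism $h$ of $\Sigma$.
Since $K$ and $Y$ have the same order, $h$ maps $V(X)$ onto $V(Y)$. For
each visited flag $\sigma=(v,e,f)$ of $X$, let
$\sigma':=(\varphi(v),\varphi(e),f')$, where $f'$ is the face of $Y$ at
$\varphi(e)$ that lies in $h(f)$. Then
\begin{equation}\label{eq:shorter}
f'=h(f)\qquad\text{or}\qquad f'\text{ is strictly shorter than }f.
\end{equation}
Indeed, the disc $h(f)$ contains no vertex of $Y$. If it contains an edge
of $Y$, this edge is a chord joining two non-consecutive vertices of the
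boundary cycle, because $Y$ is simple. The chord splits the disc into two
discs with fewer boundary vertices, and $f'$ lies in one of them.

Let $\rho=\sigma_1,\sigma_2,\dots,\sigma_t$ be the flags visited in $X$,
with faces $f_1,\dots,f_t$. We prove by induction on $i$ that the $i$th
flag visited in the exploration of $(Y,\rho')$ is $\sigma_i'$, and that
$f_i'=h(f_i)$.

For $i=1$, the first assertion holds by definition. Let $i>1$. By the
induction hypothesis, after $i-1$ visits $h$ maps the discovered subgraph
of $X$ onto that of $Y$ and preserves the numbering. So it preserves early
edges and maps regions to regions. Since $h(V(X))=V(Y)$, it also preserves
whether a region is live, and hence whether an edge is active. Thus the
exploration of $Y$ continues and visits $\sigma_i'$. For every $i\ge1$, the
first $i-1$ entries of the two traces agree. By the choice of $(X,\rho)$,
the face $f_i'$ is therefore not shorter than $f_i$, and
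\eqref{eq:shorter} gives $f_i'=h(f_i)$. This completes the induction.

The exploration discovers all vertices. So for every $j\le n$, the
embedding $\varphi$ maps the $j$th vertex of the exploration of $(X,\rho)$
to the $j$th vertex of the exploration of $(Y,\rho')$. Hence $\varphi$ is
determined by $\rho'$, for which there are at most $4m$ choices.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $c:=\beta/2$. The next lemma combines Theorem~\ref{theo:few} with the
inclusion--exclusion argument of~\cite{lov72,mul77,nas78}, in the form used
by Frankl and Pach~\cite{frapac83} for null designs.

\begin{lemma}\label{lem:indep}
Let $m$ be large and $1\le\ell\le cm$. Let $G_1,\dots,G_s$, where
$s\le2^{\beta^2m}$, be wide maps with $n$ vertices and $m$ edges that are
pairwise non-isomorphic as graphs. Then the vectors
$\big(\hom(F,G_i)\bigm| |E(F)|\le m-\ell\big)$ are linearly independent.
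\end{lemma}

\begin{proof}
Suppose there is a linear dependency with coefficients $a_i$. After
discarding some of the maps, all $a_i$ are nonzero. By
Lemma~\ref{lem:count}, $\sum_ia_i\emb(F,G_i)=0$ for all $F$ with at most
$m-\ell$ edges. Apply Theorem~\ref{theo:few} to the remaining maps. Say it
yields $K=G_1-A$, and let $k:=|A|\ge\beta m$.

For $S\subseteq A$, let $n_i(S)$ be the number of embeddings of $K$ into
$G_i$ for which $S$ is exactly the set of pairs in $A$ that are mapped to
edges. Let $d(S):=\sum_ia_in_i(S)$. Then $d(S)\neq0$ for at most $4ms$ sets
$S$. For $T\subseteq A$, let
\[
\hat d(T):=\sum_{T\subseteq S\subseteq A}d(S)=\sum_ia_i\emb(K+T,G_i).
\]
We have $\hat d(T)=0$ if $|T|\le k-\ell$, and
$\hat d(A)=a_1\emb(G_1,G_1)\neq0$. Choose an inclusionwise minimal $T$ with
$\hat d(T)\ne0$. Then $|T|>k-\ell\ge\beta m/2$. For every $U\subseteq T$,
\[
\sum_{S:\,S\cap T=U}d(S)
=\sum_{U\subseteq W\subseteq T}(-1)^{|W\setminus U|}\,\hat d(W)
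=(-1)^{|T\setminus U|}\,\hat d(T)\neq0.
\]
Hence $d(S)\ne0$ for at least $2^{|T|}$ sets $S$. This gives
$2^{\beta m/2}\le4m\cdot2^{\beta^2m}$, which is false for large $m$ because
$\beta<1/2$.
\end{proof}

Without multiplicities we cannot use inclusion--exclusion. We exchange
edges twice instead.

\begin{lemma}\label{lem:set}
Let $m$ be large, and let $G,H$ be wide maps with $n$ vertices and $m$
edges whose $1$-decks are equal as sets. Then $G$ and $H$ are isomorphic as
graphs.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{theo:few} and symmetry, we may assume that
$K=G-A$ has at most $4m$ embeddings into $G$, where $k:=|A|\ge\beta m$. For
$Y\in\{G,H\}$, let $\CB_Y$ be the family of all sets $B$ of non-edges of
$K$ such that $K+B$ is isomorphic to $Y$. These two families are disjoint,
and $A\in\CB_G$. An isomorphism from $K+B$ to $G$ is an embedding of $K$
that determines $B$, so $|\CB_G|\le4m$.

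If $B$ belongs to one of the families and $e\in B$, then by the assumption
on the decks there is a pair $x\notin B$ such that $B-e+x$ belongs to the
other family. So for each $e\in A$ we can choose
\[
B_e=A-e+x_e\in\CB_H,
\]
and then for each $e'\in A\setminus\{e\}$ we can choose
\[
B_{e,e'}=B_e-e'+y_{e,e'}\in\CB_G.
\]
If $y_{e,e'}\ne e$, then $A\setminus B_{e,e'}=\{e,e'\}$. If $y_{e,e'}=e$,
then $B_{e,e'}=A-e'+x_e$.

Let $q$ be the largest number of edges $e\in A$ with the same pair $x_e$.
If $x_e=x_{e'}$, then $y_{e,e'}\ne e$, since otherwise
$B_{e,e'}=B_{e'}\in\CB_H$. Hence $\binom q2\le|\CB_G|\le4m$, and so
$q\le1+\sqrt{8m}$. Moreover, every member of $\CB_G$ equals $B_{e,e'}$ for
at most $\max\{2,q\}$ ordered pairs $(e,e')$. Thus
\[
k(k-1)\le4m\big(1+\sqrt{8m}\big),
\]
which contradicts $k\ge\beta m$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $w:=4w_0$, and let $m_0$ be large enough for the preceding lemmas. The
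given drawing of $G$ is a polyhedral map. Clearly (i) implies the other
statements, and (iii) implies (ii) by Lemma~\ref{lem:count}. Each of (ii)
and (iv) implies that $H$ has $m$ edges and the same order $n\le2m/3$ as
$G$.

Assume (ii). By Lemma~\ref{lem:count}, $\emb(F,G)=\emb(F,H)$ for all $F$
with at most $m-\ell$ edges. Taking stars for $F$, we see that
$\sum_v\binom{\deg v}{j}$ is the same in both graphs for $0\le j<n$. These
numbers determine the degree sequence, so $H$ has minimum degree at least
$3$. By Lemma~\ref{lem:recog}, $H$ can be drawn as a wide map. Now (i)
follows from Lemma~\ref{lem:indep} with $s=2$.

Assume (iv). Then the same graphs with fewer than $m$ edges embed into $G$
and into $H$. All graphs in the common $1$-deck have minimum degree at
least $2$, so $H$ has minimum degree at least $3$. Now (i) follows from
Lemmas~\ref{lem:recog} and~\ref{lem:set}.
\end{proof}

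\section{Discussion}

\subsection{The Size of the Patterns}

Our constant $c$ is very small, and we have not tried to optimise it.
However, patterns with a linear number of edges are necessary, even to
distinguish two polyhedra from each other.

\begin{example}
For $t\ge3$, let $T$ be the Cartesian product of a $4$-cycle and a path on
$t$ vertices. Add a diagonal $d_1$ to the first $4$-cycle and a diagonal
$d_2$ to the last. Let $G$ be the result when the diagonals join
corresponding vertices, and $H$ the result when they do not. Both graphs
are planar and $3$-connected and have $m=8t-2$ edges. They are not
isomorphic, because only $G$ has two vertices of degree $3$ at distance
$t+1$.

The image of a connected graph $F$ with at most $t$ edges cannot contain
both diagonals. So $\hom(F,G)$ and $\hom(F,H)$ both equal
$2\hom(F,T+d_1)-\hom(F,T)$. Homomorphism counts are multiplicative over the
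components of $F$. Hence no pattern with at most $m/8$ edges distinguishes
$G$ from $H$.
\end{example}

\subsection{Graphs of Lower Connectivity}

Theorem~\ref{theo:few} fails for $2$-connected planar graphs: every
spanning subgraph of $K_{2,t}$ has at least $t!$ embeddings into $K_{2,t}$.
An extension of our method to all planar graphs would have to count
embeddings up to the symmetries at separators of size at most two. It would
also have to handle trees, where no edge can be deleted without
disconnecting the graph.

\section{Concluding Remarks}

Large polyhedral graphs satisfy the edge reconstruction conjecture with
much room to spare. We may discard the multiplicities in the deck, or
delete a constant fraction of the edges from each of its members. By
Lemma~\ref{lem:indep}, the corresponding homomorphism vectors even remain
linearly independent for any family of up to $2^{\beta^2m}$ such graphs of
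the same order and size.

It would be interesting to know the best constant $c$ for the sphere; our
example shows that it is at most $7/8$. On other surfaces, we do not know
whether the assumption on the face width can be removed.

\end{document}
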